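\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gr}{\operatorname{gr}}
\begin{document}

\title{Hermitian and sesquilinear forms over wildly ramified algebras: the Hasse principle over semi-global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract } Let $F$ be the function field of a curve over a complete discretely valued field. Hasse principles for division algebras and hermitian forms over $F$ are known under hypotheses that exclude wild ramification. We remove these hypotheses. For every residue field and in every characteristic, the flag varieties of classical groups satisfy the Hasse principle with respect to the divisorial valuations of $F$. This gives local-global principles for the Schur index, for the isotropy of hermitian forms and for the isometry of sesquilinear forms.

\bigskip
{\bf Introduction}

Bayer-Fluckiger and Moldovan [4] reduce the study of sesquilinear forms to that of hermitian forms over certain endomorphism rings, and obtain in this way a weak Hasse principle over global fields. It is natural to ask for such a principle over \emph{semi-global fields}, that is, function fields in one variable over a complete discretely valued field. In general one has no control on the skew fields produced by the reduction. One therefore needs a Hasse principle for hermitian forms over all of them.

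The patching method of Harbater, Hartmann and Krashen (cf.\ [12], [13]) has led to many results of this kind. Colliot-Th\'el\`ene, Parimala and Suresh [7] treated quadratic forms in residue characteristic $p\neq2$, and conjectured a Hasse principle for all projective homogeneous varieties over function fields of $p$-adic curves. For algebras and hermitian forms of period prime to $p$, see [20], [24], [19], [11], [21]. Gille and Parimala [9] proved the principle for flag varieties over arbitrary semi-global fields, provided that $p$ does not divide the order of the automorphism group of the root system. These proofs rely on tame ramification. We show that no such assumption is needed for classical groups.

\textbf{Theorem } \textit{Let $F$ be any semi-global field and let $X$ be a flag variety of a classical group over $F$. If $X$ has a point over the completion of $F$ at every divisorial valuation, then $X(F)\neq\emptyset$.}

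This is theorem 7.1. It follows that the index of every central simple $F$-algebra is the least common multiple of its local indices (corollary 7.3), and that hermitian forms of rank at least $3$ satisfy the Hasse--Minkowski theorem (corollary 7.4). Sesquilinear forms are treated in \S 8. Our method does not apply to exceptional groups.

Patching gives the theorem if all real valuations are allowed (cf.\ [9], [18]). The problem, stressed by Mehmeti [18], is to dispense with the non-discrete ones, for which skew fields and forms may have a defect. We solve it in \S 3 -- \S 6 by counting elements of bounded degree, without describing the ramification. The count is in the spirit of Tsen and Lang [15]. We combine it with a noncommutative version of MacLane's key polynomials (cf.\ [17], and [10] for skew polynomial rings) and with the degree reduction of Amer [2] and Brumer [6].

\bigskip
{\bf \S 1. Forms over skew fields with involution}

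Let $F$ be a field and $D$ a skew field of finite dimension over $F$. We treat two situations together. In the first one, $D$ has an involution $a\mapsto a^*$, and $F$ is its fixed field in the center of $D$. In the second one, $F$ is the center of $D$, no involution is given, and whatever is said about involutions and forms is to be ignored.

Let $\epsilon=\pm1$. A \emph{form parameter} is an $F$-subspace $P$ of $D$ such that $b^*Pb\subset P$ for all $b\in D$ and
$$\{a-\epsilon a^*\mid a\in D\}\subset P\subset\{a\in D\mid a+\epsilon a^*=0\}.$$
Let $s$ be a sesquilinear form on a finite-dimensional right $D$-vector space $V$. Put
$$q(x)=s(x,x)+P\in D/P,\qquad h(x,y)=s(x,y)+\epsilon s(y,x)^*.$$
We call $q$ a \emph{quadratic form} over $D$. For $x,y\in V$, $a\in q(x)$ and $b\in D$ we have
\begin{equation}\label{id}
\begin{gathered}
q(xb)=b^*ab+P,\qquad h(x,x)=a+\epsilon a^*,\\
q(x+y)=q(x)+q(y)+h(x,y).
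\end{gathered}
\end{equation}
If ${\rm char}\,F\neq2$, giving $q$ amounts to giving the $\epsilon$-hermitian form $h$. Even then, $q$ is the right object when the residue characteristic is $2$.

Let $F'$ be an extension of $F$. We say that the pair $(D,q)$ is \emph{anisotropic over $F'$} if $D\otimes_FF'$ is a skew field and $q$ has no non-trivial zero in $V\otimes_FF'$.

\bigskip
{\bf \S 2. Valuations and graded forms}

Valuations are written additively. They are real valued, except at one place in \S 6. The completion of $F$ at $v$ is denoted by $F_v$.

Let $U$ be a vector space over a field or skew field with a valuation $v$. A \emph{value function} on $U$ is a map $\gamma:U\to\mathbb R\cup\{\infty\}$, infinite only at $0$, such that $\gamma(xa)=\gamma(x)+v(a)$ and $\gamma(x+y)\geq\min(\gamma(x),\gamma(y))$. It is a \emph{norm} if there is a finite \emph{orthogonal basis} $(x_i)$, that is, a basis with $\gamma(\sum x_ia_i)=\min\gamma(x_ia_i)$ for all scalars $a_i$. We put
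$$\gr_\gamma U=\bigoplus_\lambda U_{\geq\lambda}/U_{>\lambda},$$
and write $\tilde x$ for the initial form of $x\neq0$. We use the following standard facts (cf.\ [22], chapters 2 and 3).

(a) Graded modules over a graded skew field are free. If $\dim U$ is finite, then $\dim\gr U\leq\dim U$, with equality if and only if $\gamma$ is a norm.

(b) If $\gamma$ is a norm, every subspace $U'$ is spanned by part of an orthogonal basis. Hence $\gamma(x+U')=\sup_{y\in U'}\gamma(x+y)$ is attained and defines a norm on $U/U'$, and $\gr(U/U')=\gr U/\gr U'$.

(c) Over a complete discretely valued field, every value function on a finite-dimensional space is a norm.

If $D\otimes_FF_v$ is a skew field, then $v$ extends uniquely to it, by the formula $v(a)=v(N_{D/F}(a))/\dim_FD$, and $v(a^*)=v(a)$. For any valuation $v$ of $D$ we put $v(a+P)=\sup_{b\in P}v(a+b)$. The next inequality is classical (compare [5], \S 10.1).

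\textbf{2.1. Lemma } \textit{If $(D,q)$ is anisotropic over $F_v$, then for all $x,y\in V$
$$2v(h(x,y))\geq v(q(x))+v(q(y)).$$}

\textbf{Proof. } Let $a\in q(x)$, $b\in q(y)$, $c=h(x,y)$, and suppose that $2v(c)<v(a)+v(b)$. The map $u\mapsto-c^{-1}(a+u^*bu)$ is then a contraction of the ball $v(u)\geq v(a)-v(c)$ of $D\otimes_FF_v$. Its fixed point $u$ satisfies $q(x+yu)=0$, so $x=-yu$. Hence $c=-u^*(b+\epsilon b^*)$. This gives $v(c)\geq v(a)-v(c)+v(b)$, a contradiction.

\textbf{2.2. Lemma } \textit{Let $w$ be a valuation of $D$, invariant under the involution and discrete on $F$. Then $D\otimes_FF_w$ is a skew field and $w$ is a norm on the $F$-space $D$. If moreover $\frac12w\circ q$ is a norm on the $F$-space $V$, then $(D,q)$ is anisotropic over $F_w$.}

\textbf{Proof. } The kernel of the map from $D\otimes_FF_w$ to the completion of $D$ is a proper ideal stable under the involution, hence zero. So $D\otimes_FF_w$ is a valued skew field. It has an orthogonal basis over $F_w$ by (c), which can be chosen in $D$ by density. If $w\circ q=2\gamma$ for a norm $\gamma$, then $\gamma$ and the norm of $D/P$ extend to norms over $F_w$, and the equality persists by continuity. This proves the lemma.

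Keep $w$ as in the lemma and put $L=\gr_wP$. A norm $\gamma$ on the $D$-space $V$ is \emph{compatible} if $w(h(x,y))\geq\gamma(x)+\gamma(y)$ and $w(q(x))\geq2\gamma(x)$ for all $x,y$. It is enough to check this on an orthogonal basis. In this case (compare [8]), $h$ and $q$ induce maps $\tilde h$ and $\tilde q$ on the homogeneous elements of $\gr_\gamma V$, with values in $\gr_wD$ and $\gr_wD/L$ respectively. On homogeneous elements, $L$ has the properties of a form parameter and the identities (\ref{id}) hold. We have $\tilde q(\tilde x)\neq0$ if and only if $w(q(x))=2\gamma(x)$.

\bigskip
{\bf \S 3. From real valuations to divisorial valuations}

From now on $K$ is a field which is complete for a discrete valuation $v_K:K^\times\to\mathbb Z$, with uniformizer $t$ and residue field $k$, and $F$ is a finitely generated extension of $K$ of transcendence degree one. A non-trivial valuation of $F$ is \emph{divisorial} if it is trivial on $K$, or if it extends $v_K$ and its residue field is transcendental over $k$. These are the discrete valuations given by the points of codimension one of the normal models of $F$. The key result of the paper is the following.

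\textbf{3.1. Theorem } \textit{Suppose that $(D,q)$ is anisotropic over $F_v$ for some real valuation $v$ extending $v_K$. Then $(D,q)$ is anisotropic over $F_w$ for some divisorial valuation $w$ extending $v_K$.}

We keep this hypothesis until the end of \S 6, and we extend $v$ to $D$. If $v$ is not divisorial, there are two cases.

(I) We have $v(F^\times)\subset\mathbb Q$, and the residue field of $v$ is algebraic over $k$.

(II) We have $v(F^\times)\not\subset\mathbb Q$.

Case (I) is treated in \S 4 and \S 5, and case (II) in \S 6. Both use the following filtrations.

Choose $z\in F$ transcendental over $K$, and view $K(z)$ as the function field of $\mathbb P^1_K$. Choose a coherent sheaf of $\mathcal O_{\mathbb P^1}$-algebras $\mathcal A$ with generic fiber $D$. Intersecting it with $\mathcal A^*$, we may assume that it is stable under the involution. Choose a coherent $\mathcal A$-submodule $\mathcal V$ of $V$, with generic fiber $V$, so small that $s(\mathcal V,\mathcal V)\subset\mathcal A$. For $m\geq0$ put
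$$D(m)=H^0(\mathbb P^1,\mathcal A(m\infty)),\qquad V(m)=H^0(\mathbb P^1,\mathcal V(m\infty)),$$
$$F(m)=F\cap D(m),\qquad P(m)=P\cap D(m),\qquad \Lambda=\bigcup_mD(m).$$
We have $D(m)D(n)\subset D(m+n)$, $V(m)D(n)\subset V(m+n)$ and $s(V(m),V(n))\subset D(m+n)$. The space $F(m)$ contains $1,z,\dots,z^m$. For large $m$, the space $D(m)$ generates the ring $\Lambda$, and $V(m)$ spans $V$. By the Riemann--Roch theorem,
\begin{equation}\label{rr}
\dim_KU(m)=m\dim_{K(z)}U+O(1)\qquad\text{for }U=F,\ P,\ D,\ V.
\end{equation}

Put $\kappa=\gr K=k[\tilde t,\tilde t^{-1}]$. In a graded object, ``subspace'' will mean graded $\kappa$-subspace, ``element'' will mean homogeneous element, and $\dim$ is the dimension over $\kappa$. The product of two subspaces is the span of the products of their elements. By (c), we have $\dim\gr U(m)=\dim_KU(m)$ for \emph{every} value function on $U(m)$.

\bigskip
{\bf \S 4. Key polynomials in skew fields}

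In this section and the next one we are in case (I). The graded skew field $\gr_vD$ has finite dimension over the central subfield $\gr_vF$, which is algebraic over $\kappa$. Hence every finitely generated graded subalgebra of $\gr_vD$ is a graded skew field of finite dimension. We approximate $v$ by valuations whose graded rings are skew polynomial rings.

\textbf{4.1. Proposition } \textit{There are a constant $c$ and arbitrarily large integers $N$ for which $D$ has a valuation $w$, invariant under the involution, with the following properties. We write $R=\gr_w\Lambda$ and $R(m)=\gr_wD(m)$.}

\textit{(i) The restriction of $w$ to $F$ is divisorial and extends $v_K$.}

\textit{(ii) We have $w\leq v$ on $\Lambda$, and $w=v$ on $D(2N-c)$.}

\textit{(iii) We have $R=\bigoplus_{i\geq0}\Delta T^i$, where $\Delta$ is a graded skew field and $T\Delta\subset\Delta+\Delta T$.}

\textit{(iv) We have $R(N-1)\subset\Delta\subset R(N+c)$, $T\in R(N)$ and $R(2N-c)\subset\Delta+\Delta T$. The algebra $\Delta$ is generated by $R(N-1)$.}

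The bounded errors in (\ref{rr}) will be absorbed by means of the following remark.

\textbf{4.2. Lemma } \textit{Let $Z\supset\kappa$ be a graded field and $S$ a subspace of $Z$. Let $U\subset U'$ be $\kappa$-subspaces of a graded $Z$-vector space, with $\dim U'/U<\dim S$. If $S\xi\subset U'$, then $a\xi\in U$ for some non-zero $a\in S$. In particular $\xi\in ZU$.}

\textbf{Proof. } The map $S\to U'/U$, $a\mapsto a\xi$, has a non-zero graded kernel.

\textbf{Proof of proposition 4.1. } We first construct $\Delta$ inside $\gr_vD$. Put $W(m)=\gr_vD(m)$ and $S(j)=\gr_vF(j)$, so that $\dim S(j)>j$. Let $E(j)$ be the algebra generated by $S(j)$. It is a central graded field of finite dimension. By (\ref{rr}) there is an integer $c_0\geq0$ such that
$$\dim W(2m+1)-2\dim W(m)\leq c_0\qquad\text{for all }m.$$

As $\dim W(m)$ is unbounded, there are arbitrarily large $N$ such that $W(N)$ is not contained in the algebra $\Delta$ generated by $W(N-1)$. Take such an $N$, large with respect to the constants below, none of which depends on $N$. Choose $\tau\in W(N)$ outside $\Delta$. Since $\Delta$ is a graded skew field, $\Delta\cap\Delta\tau=0$. Hence
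$$B=W(N-1)\oplus W(N-1)\tau$$
has codimension at most $c_0$ in $W(2N-1)$. Put $n=N-1-c_0$ and $M=N+n$. Lemma 4.2, with $S=S(c_0)$, gives $W(M)\subset E(c_0)B$. As $E(c_0)\subset\Delta$, we obtain
\begin{equation}\label{cap}
\Delta\cap W(M)\subset E(c_0)W(N-1).
\end{equation}

The space $U'=\Delta\cap W(2N-1)$ meets $B$ in $W(N-1)$. So $\dim U'/W(n)$ is bounded by a constant $c_1\geq c_0$. Put $E=E(c_1)$. Since $S(c_1)W(N-1)\subset U'$, lemma 4.2 gives $W(N-1)\subset EW(n)$. By (\ref{cap}) we then have $W(n)W(n)\subset EW(n)$. Thus $EW(n)$ is an algebra containing $W(N-1)$, and
$$\Delta=EW(n).$$
Choose $c_2$ with $E\subset S(c_2)$. Then $\Delta\subset W(n+c_2)$.

We now define $w$. Every $a\in\Lambda$ can be written as a finite sum $\sum_ia_{i1}\cdots a_{ir_i}$ with $a_{ij}\in D(M)$. Let $w(a)$ be the supremum of
$$\min_i\ \bigl(v(a_{i1})+\dots+v(a_{ir_i})\bigr)$$
over all such expressions. Then $w\leq v$, with equality on $D(M)$. The map $w$ is a value function on the $K$-space $\Lambda$, invariant under the involution, and $w(ab)\geq w(a)+w(b)$. The finite values of $v$ on $D(M)$ lie in $\frac1e\mathbb Z$ for some $e$, so the supremum is attained. Therefore the ring $R=\gr_w\Lambda$ is generated by $R(M)$. The identity of $\Lambda$ induces a homomorphism of graded rings $\pi:R\to\gr_vD$, which maps $R(m)$ bijectively onto $W(m)$ for $m\leq M$.

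We may assume that $2c_2\leq M$ and $n+c_2\leq M$. Let $E'$, $\Delta'$ and $T$ be the preimages of $E$, $\Delta$ and $\tau$ in $R(M)$. Note that $E'\subset\gr_wF(c_2)$ is central. The products $E'E'$, $E'R(n)$ and $R(n)R(n)$ lie in $R(M)$, where $\pi$ is injective. Hence
$$E'E'=E',\qquad E'R(n)=\Delta',\qquad R(n)R(n)\subset\Delta'.$$
So $\Delta'$ is a subring of $R$, which $\pi$ maps isomorphically onto $\Delta$. We identify $\Delta'$ with $\Delta$ and $E'$ with $E$.

The space $R(N-1)+R(N-1)T$ maps onto $B$, so it has codimension at most $c_0$ in $R(2N-1)$. Lemma 4.2, applied in the $E$-vector space $R$, gives $R(M)\subset\Delta+\Delta T$. Consequently
$$T\Delta=E\,T\,R(n)\subset E\,R(M)\subset\Delta+\Delta T.$$
It follows that $R=\sum_i\Delta T^i$. This sum is direct, because a non-trivial relation would make $R$ finite-dimensional, whereas $\dim R(m)$ is unbounded.

For $a\in\Delta$ write $Ta=\varphi(a)T+\partial(a)$. Then $\varphi$ is a graded ring endomorphism of $\Delta$ with $\varphi(1)=1$, hence injective. So a product of non-zero elements of $R$ is non-zero, and the degrees in $T$ add up. Thus $w(ab)=w(a)+w(b)$ on $\Lambda$, and $w$ extends to a valuation of $D=K(z)\Lambda$ with values in $\frac1e\mathbb Z$. The algebra $R$ is finitely generated and infinite-dimensional, so $w$ does not fall under case (I). Hence it is divisorial on $F$. The proposition holds with $c=\max(c_0+1,c_2)$.

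\bigskip
{\bf \S 5. Anisotropy at the approximating valuations}

Let $N$ and $w$ be as in proposition 4.1. The following result proves theorem 3.1 in case (I).

\textbf{5.1. Proposition } \textit{If $N$ is large enough, then $(D,q)$ is anisotropic over $F_w$.}

In this section $O(1)$ denotes a quantity bounded independently of $N$, and ``degree'' means degree in $T$. The involution preserves $\Delta$ and $R(N)$, so $T^*$ has degree one. Put
$$R_{<j}=\bigoplus_{i<j}\Delta T^i,\qquad L=\gr_wP,\qquad L_{<j}=L\cap R_{<j},$$
$$d=\dim\Delta,\qquad\theta=\dim_FP/\dim_FD,\qquad Z=\Delta\cap\gr_w(F\cap\Lambda).$$
By (iv) we have $d=N\dim_{K(z)}D+O(1)$. The ring $Z$ is a central graded field containing $\gr_wF(N-1)$, so $\dim Z\geq N$. We begin by determining the graded form parameter.

\textbf{5.2. Lemma } \textit{For large $N$ we have $\dim L_{<2}=2\theta d$ and
$$L\cap R=\bigoplus_{i\geq0}T^{*i}L_{<2}T^i=\gr_w(P\cap\Lambda).$$
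In particular, if $a\in R_{<2}$ and $T^{*n}aT^n\in L+R_{<2n}$, then $a\in L$.}

\textbf{Proof. } Choose $u\in\gr_w(F\cap\Lambda)$ of even degree $2l>0$. Taking powers, we can make $l$ arbitrarily large. A $\kappa$-basis of $R_{<2l}$ is a basis of $R$ over $\kappa[u]$, hence a basis of $\gr_wD$ over the graded field of fractions $\kappa(u)$. By lemma 2.2 and (b), the dimension of $L$ over $\kappa(u)$ is therefore $2l\theta d$. It follows that $\dim L_{<2l}\leq2l\theta d$.

The spaces $T^{*i}L_{<2}T^i$ lie in $L$. They are independent, since their non-zero elements have degree $2i$ or $2i+1$. Let $L'=Z\gr_wP(2N-c)$, a subspace of $L_{<2}$. We get
\begin{equation}\label{chain}
l\dim L'\leq l\dim L_{<2}\leq\dim L_{<2l}\leq2l\theta d.
\end{equation}
By (\ref{rr}), the non-negative number $2\theta d-\dim L'$ is $O(1)$. As $\Delta$ and $L'$ are $Z$-vector spaces, it is also an integer multiple of $\dim Z/\dim_FD$. So it vanishes for large $N$, and (\ref{chain}) consists of equalities. This gives the value of $\dim L_{<2}$ and the direct sum decomposition. The space $\gr_w(P\cap\Lambda)$ contains $L'=L_{<2}$ and is stable under $a\mapsto T^*aT$, so it equals $L\cap R$. The last assertion follows by comparing with the direct sum $R=\bigoplus T^{*i}R_{<2}T^i$.

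\textbf{5.3. Lemma } \textit{There is a constant $c'\geq c$ such that the following holds for large $N$.}

\textit{(i) For all $a\in\Lambda$ we have $w(a+P)\leq v(a+P)$.}

\textit{(ii) If $a\in D(2N-c')$ and $a\notin P$, then the initial form of $a+P$ in $\gr_wD/L$ is represented by an element of $R_{<2}$.}

\textbf{Proof. } (i) We may assume that $a\notin P$. Choose $b\in a+(P\cap\Lambda)$ with $w(b)$ maximal. By lemma 5.2 we have $\tilde b\notin L$. Hence $w(a+P)=w(b)\leq v(b)\leq v(a+P)$.

(ii) Let $Q(m)\subset\gr_wD/L$ be the graded space of $D(m)/P(m)\subset D/P$. The space $Q(2N-c)$ has dimension $2(1-\theta)d+O(1)$. It contains the image $U$ of $R(2N-c)$, and
$$\dim U\geq\dim R(2N-c)-\dim L_{<2}=2(1-\theta)d+O(1).$$
So $\dim Q(2N-c)/U$ is bounded by a constant $j$. Lemma 4.2, with $S=\gr_wF(j)$, shows that $Q(2N-c-j)$ lies in $ZU$, hence in the image of $R_{<2}$.

\textbf{Proof of proposition 5.1. } Put $m=N-c'$. For $x,y\in V(m)$ we have $h(x,y)\in D(2N-c)$. So lemmas 2.1 and 5.3 (i) give
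$$2w(h(x,y))=2v(h(x,y))\geq v(q(x))+v(q(y))\geq w(q(x))+w(q(y)).$$
Hence $\gamma_0=\frac12w\circ q$ is a value function on the $K$-space $V(m)$. Let $(x_i)$ be an orthogonal basis for it. As long as the $x_i$ satisfy a non-trivial relation $\sum x_ia_i=0$ over $D$, discard one for which $\gamma_0(x_i)+w(a_i)$ is minimal. We end with a $D$-basis of $V$. Let $\gamma$ be the norm over $(D,w)$ for which this basis is orthogonal, with the values given by $\gamma_0$. It is compatible by the above inequality. By the choice of the discarded vectors, $\gamma\geq\gamma_0$ on $V(m)$, and compatibility forces equality. Thus $\tilde q$ has no non-trivial zero in $Y=\gr_\gamma V(m)$.

We extend this to $Y'=Y\Delta$. By proposition 4.1 (iv) and lemma 5.3 (ii), the values of $\tilde h$ and $\tilde q$ on $Y$ are represented in $R_{<2}$. By (\ref{id}), the same is true on $Y'$. If $\xi\in Y$ is non-zero, lemma 5.2 shows that $\tilde q(\xi T)$ is not represented in $R_{<2}$. Hence $Y'\cap YT=0$. Both spaces lie in $\gr_\gamma V(m+N+c)$, whose dimension is $2\dim Y+O(1)$. So $\dim Y'/Y=O(1)$, which is less than $\dim Z$ for large $N$. By lemma 4.2, every non-zero element of $Y'$ has a non-zero multiple in $Y$. Therefore $\tilde q$ has no non-trivial zero in $Y'$.

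Suppose now that $\tilde q(\xi)=0$ for some non-zero $\xi\in\gr_\gamma V$. Clearing denominators, we can write
$$\xi=\xi_0+\xi_1T+\dots+\xi_nT^n,\qquad\xi_i\in Y'.$$
Choose $\xi$ and this expression with $n$ minimal. Then $n\geq1$ and $\eta=\xi_n$ is non-zero. Let $a\in R_{<2}$ represent $\tilde q(\eta)$, and write $\tilde h(\eta,\xi_{n-1})=bT+b'$ with $b,b'\in\Delta$. By (\ref{id}), the class $\tilde q(\xi)$ is represented by an element of $T^{*n}(a+b)T^n+R_{<2n}$. So $a+b\in L$ by lemma 5.2.

Thus $\tilde q(\eta)$ is represented by $-b$, and also by $\mu=-\epsilon b^*$. In particular $\mu$ is invertible in $\Delta$, and $\tilde h(\eta,\eta)=\mu-b$. It follows that
$$r=\mu^{-1}\tilde h(\eta,\xi)\in T^n+R_{<n}.$$
Hence $\xi'=\xi-\eta r$ lies in $\sum_{i<n}Y'T^i$. It is non-zero, since $\tilde q(\eta r)\neq0$. Moreover
$$\tilde q(\xi')=\tilde q(\xi)+r^*\mu r-r^*\tilde h(\eta,\xi)=0.$$
This contradicts the minimality of $n$. So $w\circ q=2\gamma$ on $V$. As $\gamma$ is a norm over $D$ and $w$ is a norm over $F$, the function $\gamma$ is a norm over $F$, and lemma 2.2 applies.

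\bigskip
{\bf \S 6. Valuations of rational rank two}

We turn to case (II). Put $\Gamma=v(F^\times)$. We first recall how $v$ is approximated on $F$.

Let $\Sigma$ be a finite subset of $F^\times$ containing $t$ and an element of irrational value. By resolution of singularities of excellent surfaces [16], there is a regular projective model of $F$ over the valuation ring of $K$ on which the elements of $\Sigma$ define morphisms to $\mathbb P^1$, and on which the union of their divisors has strict normal crossings. Let $\mathcal O$ be its local ring at the center of $v$. Every element of $\Sigma$ is a unit times a Laurent monomial in a fixed regular system of parameters of $\mathcal O$. So there are two parameters $\pi_1,\pi_2$, their values are linearly independent over $\mathbb Q$, and the residue field $k'$ of $\mathcal O$ is finite over $k$. Distinct monomials have distinct values, and therefore
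$$\Gamma=\mathbb Zv(\pi_1)\oplus\mathbb Zv(\pi_2),\qquad\gr_vF=k'[\tilde\pi_1^{\pm1},\tilde\pi_2^{\pm1}].$$

We may assume that $\pi_1$ divides $t$. Let $v'$ be the rank two valuation composed of the $\pi_1$-adic valuation and of the valuation of $\mathcal O/(\pi_1)$. We identify its value group with $\Gamma$ by $v'(\pi_i)=v(\pi_i)$, so that $\Gamma\otimes\mathbb Q$ acquires a second, lexicographic, order. The graded field $\gr_{v'}F$ is given by the same formula as $\gr_vF$, and each $f\in\Sigma$ has the same value and the same initial form for $v$ and $v'$. If $f\in\Sigma$ and $v(f)>0$, then $f$ lies in the maximal ideal of $\mathcal O$, so $v'(f)>0$. By enlarging $\Sigma$, we can thus arrange that any finite set of inequalities in $\Gamma\otimes\mathbb Q$ remains true for the new order.

To carry $(D,q)$ from $v$ to $v'$, we need to know that there is no defect.

\textbf{6.1. Proposition } \textit{Let $U$ be a finite-dimensional $F$-vector space with a value function $\gamma$. Suppose that there are finitely many homogeneous polynomial functions $f_j:U\to F$ of degree $e>0$, and elements $\lambda_j\in\Gamma\otimes\mathbb Q$, such that
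$$e\gamma(x)=\min_j\,\bigl(v(f_j(x))+\lambda_j\bigr)\qquad\text{for all }x\in U.$$
Then $\gamma$ is a norm.}

\textbf{Proof. } Choose a linear form $\ell:\Gamma\otimes\mathbb Q\to\mathbb Q$ with kernel $\mathbb Qv(t)$, and call \emph{level} of a non-zero element the image of its value under $\ell$. The levels occurring in $\gr_vF$ form an infinite cyclic group, and each of them contributes the same finite dimension $\mu$ over $\kappa$. Normalize $\ell$ so that this group is $\mu\mathbb Z$. Then the part of $\gr_vF$ with level in an interval of length $r$ has dimension $r+O(1)$. If $u\in F$ has level $r>0$, then $\gr_vF$ has dimension $r$ over $\gr_vK(u)=\kappa[\tilde u^{\pm1}]$, so $r\leq[F:K(u)]$ by (a).

Put $\nu=[F:K(z)]$. A transcendental quotient $u$ of two elements of $F(m)$ satisfies $[F:K(u)]\leq\nu m$. Hence the levels of the non-zero elements of $F(m)$ lie in an interval of length $\nu m$.

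Identify $U$ with $F^n$, and let $n'$ be the dimension of $\gr_\gamma U$ over $\gr_vF$. Scaling the $f_j$ and changing the $\lambda_j$, we may assume that their coefficients lie in some $F(m_0)$. Then $f_j$ maps $F(m)^n$ into $F(em+m_0)$. So the levels of the non-zero elements of $F(m)^n$ lie in an interval of length $\nu m+O(1)$. By (c) and (\ref{rr}),
$$n\nu m+O(1)=\dim\gr_\gamma\bigl(F(m)^n\bigr)\leq n'\nu m+O(1).$$
Letting $m$ tend to infinity, we get $n'\geq n$, and we conclude by (a).

\textbf{Proof of theorem 3.1 in case (II). } Proposition 6.1, applied to the polynomial $N_{D/F}$, shows that $v$ is a norm on the $F$-space $D$. Choose an orthogonal basis $(e_j)$ of $D$ which contains a basis of $P$. For $e_j\notin P$, let $q_j(x)$ be the $e_j$-coordinate of $s(x,x)$. Then
$$v(q(x))=\min_j\,\bigl(v(q_j(x))+v(e_j)\bigr).$$
By lemma 2.1, $\gamma=\frac12v\circ q$ is a value function on $V$. By proposition 6.1, it has an orthogonal basis $(x_i)$ over $F$.

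Express in these bases the multiplication of $D$, the involution and the quadratic map $q:V\to D/P$. Their coefficients satisfy finitely many inequalities, which say that
$$v(e_ie_j)\geq v(e_i)+v(e_j),\qquad v(e_i^*)\geq v(e_i),$$
$$v(q(x_i))\geq2\gamma(x_i),\qquad v(h(x_i,x_j)+P)\geq\gamma(x_i)+\gamma(x_j).$$
The three induced graded maps are determined by the initial forms of those coefficients for which equality holds. They do not vanish on non-zero homogeneous arguments.

Choose $\Sigma$ so that it contains all the non-zero coefficients, and so that the strict inequalities among the above remain strict for the lexicographic order. Define $v'$ on $D$ and $\gamma'$ on $V$ by declaring the same bases to be orthogonal over $(F,v')$, with the same values. The graded spaces and the three graded maps are unchanged. Therefore
$$v'(ab)=v'(a)+v'(b),\qquad v'(a^*)=v'(a),\qquad v'(q(x))=2\gamma'(x)$$
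for all $a,b\in D$ and $x\in V$. Compose with the first projection $\Gamma\otimes\mathbb Q\to\mathbb Q$, scaled so that $v'(t)$ goes to $1$. This map is non-decreasing for the lexicographic order, so the bases remain orthogonal. We obtain an invariant valuation $w$ of $D$ for which $\frac12w\circ q$ is a norm. On $F$ it is a multiple of the $\pi_1$-adic valuation, hence divisorial, and it extends $v_K$. Lemma 2.2 completes the proof.

\bigskip
{\bf \S 7. Hasse principle for classical groups}

A \emph{flag variety} of a reductive $F$-group is the variety of its parabolic subgroups of a given type, defined over $F$. We call the group \emph{classical} if its adjoint group is a product of Weil restrictions of absolutely simple groups of type $A$, $B$, $C$ or $D$, trialitarian forms being excluded.

\textbf{7.1. Theorem } \textit{Let $X$ be a flag variety of a classical $F$-group $G$. If $X(F_w)\neq\emptyset$ for all divisorial valuations $w$ of $F$, then $X(F)\neq\emptyset$.}

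Recall that a smooth variety with a point over $F_v$ has a point over the henselization of $F$ at $v$. The global input of the proof is the following result of Gille and Parimala ([9], \S 4).

\textbf{7.2. Theorem } \textit{Let $X$ be a flag variety of a reductive $F$-group, with $X(F)=\emptyset$. Then $X(F_v)=\emptyset$ for some non-trivial real valuation $v$ which is trivial on $K$ or extends $v_K$.}

We recall how this form of the statement follows from patching. For a point $x$ of the closed fiber of a regular projective model, let $F_x$ be the field of fractions of the complete local ring at $x$. By the patching theorem of [9], \S 4, together with [13], proposition 5.8, the following holds. If $X$ has a point over $F_x$ for all generic points $x$ of the closed fiber, then the set of closed points $x$ with $X(F_x)=\emptyset$ is finite, and it is empty only if $X(F)\neq\emptyset$.

We may assume that $X$ has points at all divisorial valuations. Blow up these closed points repeatedly. At each stage the new ones lie over the previous ones. So K\"onig's lemma gives an infinite sequence of quadratic transforms $\mathcal O_0\subset\mathcal O_1\subset\cdots$ such that $X$ has no point over the field of fractions of any henselization $\mathcal O_i^h$. The union of the $\mathcal O_i$ is a valuation ring of $F$ (cf.\ [1]), whose henselization is the limit of the $\mathcal O_i^h$. Its rank one coarsening $v$ has a smaller henselized field, and so $X(F_v)=\emptyset$.

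\textbf{Proof of theorem 7.1. } The variety $X$ is a product of Weil restrictions of flag varieties of absolutely simple groups. The divisorial valuations of a finite extension of $F$ are the extensions of those of $F$. So we may assume that $G$ is absolutely simple. Suppose that $X(F)=\emptyset$, and let $v$ be given by theorem 7.2. If $v$ is trivial on $K$, it is divisorial, contrary to the hypothesis. So $v$ extends $v_K$.

By the classification of classical groups (cf.\ [23] and [14], \S 26), there is an anisotropic pair $(D,q)$ as in \S 1 with the following property. Up to central isogeny, $G$ is either ${\rm SL}_{r+1}(D)$, or the special unitary group of the orthogonal sum of $q$ and of $r$ hyperbolic planes over $D$. In both cases $r$ is the $F$-rank of $G$.

If $(D,q)$ is not anisotropic over $F_v$, then the center of $D$ splits, or the index of $D$ drops, or the Witt index grows. Each of these events is expressed by a point on a smooth variety. So it already occurs over a finite extension of $F$ contained in the henselization. Replace $F$ by this extension, and $(D,q)$ by the corresponding anisotropic pair. This preserves the hypothesis of the theorem and the equality $X(F_v)=\emptyset$, and it decreases $(\dim_FD,\dim_DV)$ lexicographically. We may thus assume that $(D,q)$ is anisotropic over $F_v$.

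By theorem 3.1, $(D,q)$ is anisotropic over $F_w$ for some divisorial $w$. Then $G$ has the same rank over $F_w$ as over $F$, so a minimal parabolic $F$-subgroup remains minimal over $F_w$. As $X(F)=\emptyset$, this implies $X(F_w)=\emptyset$, a contradiction.

\textbf{7.3. Corollary } \textit{The index of a central simple $F$-algebra $A$ is the least common multiple of the indices of the algebras $A\otimes_FF_w$, where $w$ runs over the divisorial valuations. In particular, a central division algebra of prime power degree over $F$ remains a division algebra over some $F_w$.}

\textbf{Proof. } For $0<r<\deg A$, the right ideals of reduced dimension $r$ form a flag variety of ${\rm PGL}_1(A)$. It has a point over an extension of $F$ if and only if the index of $A$ over that extension divides $r$.

\textbf{7.4. Corollary } \textit{Suppose that ${\rm char}\,F\neq2$. Let $D$ be a skew field with involution as in \S 1, and let $h$ be a unimodular $\epsilon$-hermitian form of rank $n$ over $D$. Let $1\leq r\leq n/2$, with $r\neq n/2$ if the adjoint involution of $h$ is orthogonal. Then $h$ has a totally isotropic subspace of dimension $r$ if and only if, for every divisorial $w$, it has a totally isotropic free submodule of rank $r$ over $D\otimes_FF_w$.}

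\textbf{Proof. } These submodules are the points of a flag variety of the special unitary group of $h$.

The residue characteristic is arbitrary here. In characteristic $2$, the same proof applies to trace-valued hermitian forms and to nonsingular quadratic forms over $D$.

\textbf{7.5. Corollary } \textit{If ${\rm char}\,K=0$ and ${\rm char}\,k\neq2,3,5,7$, then theorem 7.1 holds for all reductive $F$-groups.}

\textbf{Proof. } We reduce as before to absolutely simple groups. The automorphism groups of the exceptional root systems and of $D_4$ have no prime divisor greater than $7$ in their order. So the non-classical groups are covered by the main theorem of [9], quoted in the introduction.

\bigskip
{\bf \S 8. Weak Hasse principle for sesquilinear forms}

Suppose that ${\rm char}\,F\neq2$. Let $A$ be a finite-dimensional $F$-algebra with an $F$-linear involution $\sigma$. We consider sesquilinear forms over $(A,\sigma)$ on reflexive modules of finite type. Two forms are \emph{locally isometric} if they become isometric over $F_w$ for every divisorial $w$.

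Following [4], attach to a form $(M,s)$ the object $Q=(M,M^*,s_\ell,s_r)$ formed by its left and right adjoints. The endomorphism ring $E$ of $Q$ is a finite-dimensional $F$-algebra, on which $s$ induces an involution. By [4], theorem 5.1, the isometry classes of forms whose object is isomorphic to $Q$ correspond bijectively to the congruence classes of symmetric units of $E$, the form $s$ corresponding to $1$. This correspondence commutes with scalar extension.

\textbf{8.1. Theorem } \textit{Suppose that the involution is not orthogonal on any stable simple factor of $E/{\rm rad}(E)$. Then every sesquilinear form locally isometric to $s$ is isometric to $s$.}

\textbf{Proof. } Let $s'$ be locally isometric to $s$. Its object becomes isomorphic to $Q$ over a field extension, so it is isomorphic to $Q$ by the Noether--Deuring theorem. Thus $s'$ corresponds to a symmetric unit $f\in E$ which is congruent to $1$ in every $E\otimes_FF_w$. As $2$ is invertible, congruences lift modulo the radical. On a pair of simple factors exchanged by the involution, all symmetric units are congruent.

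It remains to consider the image $f_i$ of $f$ in a stable simple factor $E_i$ of $E/{\rm rad}(E)$. The fixed field $F_i$ of its center is a finite extension of $F$. The form $\langle1,-f_i\rangle$ over $E_i$ is hyperbolic at every divisorial valuation of $F_i$. By Morita theory and corollary 7.4 with $r=n/2$, it is hyperbolic. Witt cancellation gives $\langle f_i\rangle\simeq\langle1\rangle$. Hence $f$ is congruent to $1$, and $s'\simeq s$.

\textbf{8.2. Corollary } \textit{Suppose that the center of $A$ contains a unit $u$ with $\sigma(u)=-u$, as is the case for a simple algebra with unitary involution. Then locally isometric sesquilinear forms over $(A,\sigma)$ are isometric.}

\textbf{Proof. } Multiplication by $u$ is a skew-symmetric central unit of $E$. So the involution is unitary on every stable simple factor of $E/{\rm rad}(E)$.

\textbf{8.3. Corollary } \textit{For any $(A,\sigma)$, if $s$ and $s'$ are locally isometric, then $s\oplus s\simeq s'\oplus s'$.}

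\textbf{Proof. } Let $A'=A\otimes_FF[u]/(u^2+1)$, with $\sigma(u)=-u$. The extensions of $s$ and $s'$ to $A'$ are isometric by corollary 8.2. Composing them with the projection $a+bu\mapsto a$, we obtain $s\oplus s$ and $s'\oplus s'$.

The doubling cannot be omitted, since some semi-global fields contain non-squares that are squares in every $F_w$ (cf.\ [7], [13]). The reduction to the ring $E$ is also available for systems of sesquilinear forms (cf.\ [3]), and the three statements above hold for systems with the same proofs.

\bigskip
{\bf Bibliography}

[1] S. Abhyankar, On the valuations centered in a local domain, {\it Amer. J. Math.} {\bf 78} (1956), 321--348.

[2] M. Amer, {\it Quadratische Formen \"uber Funktionenk\"orpern}, Dissertation, Mainz (1976).

[3] E. Bayer-Fluckiger, U.A. First, D.A. Moldovan, Hermitian categories, extension of scalars and systems of sesquilinear forms, arXiv:1304.6888.

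[4] E. Bayer-Fluckiger, D.A. Moldovan, Sesquilinear forms over rings with involution, arXiv:1301.0003.

[5] F. Bruhat, J. Tits, Groupes r\'eductifs sur un corps local I, {\it Publ. Math. IH\'ES} {\bf 41} (1972), 5--251.

[6] A. Brumer, Remarques sur les couples de formes quadratiques, {\it C. R. Acad. Sci. Paris} {\bf 286} (1978), 679--681.

[7] J.-L. Colliot-Th\'el\`ene, R. Parimala, V. Suresh, Patching and local-global principles for homogeneous spaces over function fields of $p$-adic curves, {\it Comment. Math. Helv.} {\bf 87} (2012), 1011--1033.

[8] M.A. Elomary, J.-P. Tignol, Springer's theorem for tame quadratic forms over Henselian fields, {\it Math. Z.} {\bf 269} (2011), 309--323.

[9] P. Gille, R. Parimala, A local-global principle for twisted flag varieties, arXiv:2301.07572.

[10] A. Granja, M.C. Mart\'{\i}nez, C. Rodr\'{\i}guez, Real valuations on skew polynomial rings, {\it Algebr. Represent. Theory} {\bf 17} (2014).

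[11] J. Guhan, Local-global principles for hermitian spaces over semi-global fields, arXiv:2203.09651.

[12] D. Harbater, J. Hartmann, D. Krashen, Applications of patching to quadratic forms and central simple algebras, {\it Invent. Math.} {\bf 178} (2009), 231--263.

[13] D. Harbater, J. Hartmann, D. Krashen, Local-global principles for torsors over arithmetic curves, {\it Amer. J. Math.} {\bf 137} (2015), 1559--1612.

[14] M. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, {\it The book of involutions}, Amer. Math. Soc. (1998).

[15] S. Lang, On quasi algebraic closure, {\it Ann. of Math.} {\bf 55} (1952), 373--390.

[16] J. Lipman, Desingularization of two-dimensional schemes, {\it Ann. of Math.} {\bf 107} (1978), 151--207.

[17] S. MacLane, A construction for absolute values in polynomial rings, {\it Trans. Amer. Math. Soc.} {\bf 40} (1936), 363--395.

[18] V. Mehmeti, An analytic viewpoint on the Hasse principle, arXiv:2203.16234.

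[19] R. Parimala, V. Suresh, Local-global principle for unitary groups over function fields of $p$-adic curves, arXiv:2004.10357.

[20] B.S. Reddy, V. Suresh, Admissibility of groups over function fields of $p$-adic curves, {\it Adv. Math.} {\bf 237} (2013), 316--330.

[21] V. Suresh, Local-global principle for groups of type $A_n$ over semi global fields, arXiv:2407.00726.

[22] J.-P. Tignol, A.R. Wadsworth, {\it Value functions on simple algebras, and associated graded rings}, Springer (2015).

[23] J. Tits, Classification of algebraic semisimple groups, {\it Proc. Sympos. Pure Math.} {\bf 9} (1966), 33--62.

[24] Z. Wu, Hasse principle for hermitian spaces over semi-global fields, arXiv:1510.04640.

\end{document}
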